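# An Accelerated Variance Reduced Reshuffling Approach to Finite-Sum Hemivariational Inequalities, with a Lower Bound in Low Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The accelerated bounds for variance reduced methods rest on independent sampling, whereas implementations usually reshuffle the components and visit each once per pass. We show that reshuffling is enough. For a hemivariational inequality (HVI) with $n$ monotone Lipschitz mappings and $n$ smooth convex functions, we give a reshuffled method that stores $O(1)$ vectors. Up to one logarithmic factor, its gradient complexity is $n+\sqrt n L_h/\epsilon+\sqrt{nL_g/\epsilon}$, with the corresponding linear rate in the strongly monotone case. Logarithmically many permutations, drawn once, suffice. For minimization we remove the extra factor and recover the bounds of Katyusha and Varag. We then show that the term $\sqrt{nL_g/\epsilon}$ is necessary for every randomized algorithm, already in a dimension nearly quadratic in the number of passes. In particular, minimizing a sum of $n$ convex functions on $\mathbb R^d$ to inverse polynomial accuracy takes $\Omega(n\sqrt{d/\log(nd)})$ component queries.

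**Keywords:** finite-sum optimization, random reshuffling, variance reduction, hemivariational inequalities, lower bounds.

## 1 Introduction

Given a closed convex set $\mathcal Z\subseteq\mathbb R^d$, a mapping $H$ and a convex function $g$, the hemivariational inequality (HVI) asks for $x^*\in\mathcal Z$ with
$$\langle H(x^*),x-x^*\rangle+g(x)-g(x^*)\ge0,\qquad\forall x\in\mathcal Z.\tag{1}$$
We study how many passes over the data are needed to solve (1) when
$$H=\sum_{i=1}^nH_i,\qquad g=\sum_{i=1}^ng_i .$$

### 1.1 The finite-sum HVI problem

Problem (1) contains convex minimization ($H=0$), monotone variational inequalities ($g=0$), and the Lagrangian form of problems with finite-sum constraints. Suppose $H_i$ is $\ell_i$-Lipschitz and every $\nabla g_i$ is $L$-Lipschitz. Put
$$M:=\Big(\sum_i\ell_i^2\Big)^{1/2},\qquad L_h:=\sqrt n\,M,\qquad L_g:=nL.$$
When the components have equal constants, $L_h$ and $L_g$ are the sums of those constants. The *gradient complexity* of a method is its number of component evaluations.

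With a strong monotonicity modulus $\mu$, write $\kappa_h=L_h/\mu$ and $\kappa_g=L_g/\mu$. Deterministic accelerated methods [6] halve the error with $O(n(\kappa_h+\sqrt{\kappa_g}))$ evaluations. Variance reduction saves up to a factor $\sqrt n$. For minimization this was achieved by accelerating SVRG [12], as in [2, 13, 15]. For variational inequalities see [1, 20], and for the residual criterion see [28]. Huang, Wang and Zhang [9] treated both parts of (1) together and obtained $O(n+\sqrt n\kappa_h+\sqrt{n\kappa_g})$.

### 1.2 Reshuffling and low dimension

Two features of practice fall outside this theory.

First, the methods above draw their indices independently. Implementations usually use *random reshuffling*: each pass visits the components in a fresh uniformly random order. The estimators are then biased. Shamir [23] recovered the SVRG rate without replacement for least squares. For general convex components, the reshuffled variance reduced methods of [10, 16, 26] have bounds of order $n\kappa_g$ or larger, and the bounds for variational inequalities in [17] also carry a full factor $n$. None of these general bounds improves on deterministic acceleration.

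Second, $n$ is often much larger than $d$. The lower bound of Woodworth and Srebro [25] for randomized algorithms uses order $n$ orthogonal subproblems, so it does not apply in that regime. The bounds in [8, 28] restrict the algorithm to a linear span. These results leave room for a much faster method when $n\gg d$, even one with complexity $n+\mathrm{poly}(d)$ up to logarithms.

### 1.3 Main results and contributions

| Work | Problem | Order | Strongly convex/monotone | Convex/monotone |
|---|---|---|---|---|
| [2, 13] | $H=0$ | independent | $n+\sqrt{n\kappa_g}$ | $n\log n+\sqrt{nL_g/\epsilon}$ |
| [9] | HVI | independent | $n+\sqrt n\kappa_h+\sqrt{n\kappa_g}$ | $n/\sqrt\epsilon+\sqrt nL_h/\epsilon+\sqrt{nL_g/\epsilon}$ |
| [6] | HVI | any | $n(\kappa_h+\sqrt{\kappa_g})$ | $n(L_h/\epsilon+\sqrt{L_g/\epsilon})$ |
| [10, 16] | $H=0$ | reshuffled | $n\kappa_g$ | $nL_g/\epsilon$ |
| **This work** | HVI | reshuffled | $(n+\sqrt n\kappa_h+\sqrt{n\kappa_g})J$ | $(n+\sqrt nL_h/\epsilon+\sqrt{nL_g/\epsilon})J$ |
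| **This work** | $H=0$ | reshuffled | $n+\sqrt{n\kappa_g}$ | $n\log n+\sqrt{nL_g/\epsilon}$ |

*Table 1. Gradient complexities up to constants. The fourth column omits $\log(1/\epsilon)$, and the fifth assumes unit diameter. The factor $J$ is of the order of the logarithm of the expression it multiplies.*

- With monotone components, reshuffling attains the accelerated HVI complexity up to one logarithm (Corollaries 2.7 and 3.1). For minimization there is no loss (Corollary 3.3). To our knowledge, these are the first reshuffled methods with the $\sqrt n$ saving on these general classes.
- The data need to be shuffled only logarithmically many times (Theorem 2.8).
- Every randomized algorithm, with any access order and with proximal oracles, needs
$$\Omega\Big(\min\Big\{\sqrt{nL_g/\epsilon},\ n\sqrt{d/\log(nd)}\Big\}\Big)$$
queries on the unit ball, once this minimum exceeds a constant multiple of $n$ (Corollary 4.2).

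The upper bounds rest on a coupling that exchanges two entries of the permutation. This device comes from the stability analyses of SGD by Nagaraj, Jain and Netrapalli [18] and Sherman, Koren and Mansour [24]; see [7] for realizable problems. We charge the resulting bias to the squared lengths of the variance reduced steps, and we show that the argument survives the expansion caused by monotone mappings. The lower bound combines the randomly assigned chain of Carmon, Jambulapati, Jin and Sidford [5] with a convex hull version of the wall of Bubeck, Jiang, Lee, Li and Sidford [4].

### 1.4 Organization of the paper

Section 2 treats monotone problems. Section 3 gives the linear rate and the sharper bounds for minimization. Section 4 presents the lower bound, and Section 5 concludes. The longer proofs are in Appendix A.

## 2 Reshuffled Scheme for Finite-Sum HVI: Monotone $H(x)$ and Convex $g(x)$

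**Assumption 2.1.** Each $H_i$ is monotone and $\ell_i$-Lipschitz on $\mathcal Z$. Each $g_i$ is convex with $L$-Lipschitz gradient on $\mathbb R^d$, where $L>0$. The sum $H$ is $\mu_h$-strongly monotone and the sum $g$ is $\mu_g$-strongly convex, where $\mu_h,\mu_g\ge0$.

This assumption is in force in Sections 2 and 3. Both moduli may be zero in this section.

The building block is an *epoch*. Its data are:

- convex functions $f_i$ with $\beta$-Lipschitz gradients;
- a snapshot $w\in\mathcal Z$, a starting point $p^0$ and a center $c$;
- parameters $\lambda\ge0$ and $\eta>0$.

Write
$$f=\sum_if_i,\qquad F_i=H_i+\nabla f_i,\qquad F=\sum_iF_i,\qquad \phi(z)=\langle F(w),z\rangle+\frac\lambda2\|z-c\|^2 .$$
One pass computes $F(w)$. A second pass, in a fresh uniformly random order $\pi$, performs for $t=1,\dots,n$
$$\left\{\begin{aligned}
z^t&=\arg\min_{z\in\mathcal Z}\ \frac1n\phi(z)+\frac1{2\eta}\|z-p^{t-1}\|^2,\\
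v^t&=F_{\pi(t)}(z^t)-F_{\pi(t)}(w),\\
p^t&=z^t-\eta v^t.
\end{aligned}\right.\tag{2}$$
The epoch returns $\bar z=\frac1n\sum_tz^t$. It uses $O(n)$ component evaluations, $n$ projections and $O(1)$ stored vectors.

The full scheme is an accelerated proximal point iteration in the manner of [14, 15]. Starting from $x_0=y_0\in\mathcal Z$, for $k=1,\dots,K$ set
$$\left\{\begin{aligned}
f_i(z)&=\alpha_k^{-1}g_i\big((1-\alpha_k)x_{k-1}+\alpha_kz\big),\\
y_k&=\text{the result of $J$ epochs with } c=y_{k-1},\ \lambda=\lambda_k,\ \eta=4/\lambda_k,\\
x_k&=(1-\alpha_k)x_{k-1}+\alpha_ky_k .
\end{aligned}\right.\tag{3}$$
The first of the $J$ epochs has $w=p^0=y_{k-1}$. Each later one takes the preceding output as both $w$ and $p^0$. Here $\beta=\alpha_kL$. The parameters are
$$\alpha_k=\frac2{k+1},\qquad\lambda_k=\frac\gamma k\Big(2-\frac kK\Big),\qquad\gamma=2\cdot10^4L+100KM.\tag{4}$$

### 2.1 Gradient complexity analysis

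We first analyze one epoch, conditionally on its data, and then the outer iteration. For differentiable $h$, let $D_h(a,b)=h(a)-h(b)-\langle\nabla h(b),a-b\rangle$. If $h$ is convex with $\beta$-Lipschitz gradient on $\mathbb R^d$, then [19, Theorem 2.1.5]
$$\frac1{2\beta}\|\nabla h(a)-\nabla h(b)\|^2\le D_h(a,b)\le\frac\beta2\|a-b\|^2.\tag{5}$$

The first lemma holds for every order.

**Lemma 2.2.** For every $u\in\mathcal Z$, the iterates (2) satisfy
$$\frac1n\sum_t\big(\phi(z^t)-\phi(u)\big)+\sum_t\langle v^t,z^t-u\rangle\le\frac{\|p^0-u\|^2-\|p^n-u\|^2}{2\eta}+\frac\eta2\sum_t\|v^t\|^2 .$$

*Proof.* See Appendix A.1. ∎

The index $\pi(t)$ is not independent of $z^t$. The next lemma shows that this dependence costs no more than terms of the usual variance type. Define
$$S:=\sum_t\mathbb E\|v^t\|^2 .$$

**Lemma 2.3.** Suppose $\eta\beta\le1$ and $\eta M\le\frac12$.

(a) For each $t$ there is a random point $\tilde z^t$ that has the law of $z^t$, is independent of $\pi(t)$, and satisfies $\mathbb E\|\tilde z^t-z^t\|^2\le8\eta^2S/n$.

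(b) For any fixed functions $q_1,\dots,q_n$ with $\beta$-Lipschitz gradients,
$$\frac1n\sum_t\sum_i\mathbb E\,q_i(z^t)\le\sum_t\mathbb E\,q_{\pi(t)}(z^t)+\frac\eta2\sum_t\mathbb E\|\nabla q_{\pi(t)}(z^t)\|^2+8\eta S .$$

*Proof.* See Appendix A.2. ∎

Now let $\lambda>0$. Let $u\in\mathcal Z$ be the unique solution of the strongly monotone subproblem
$$\langle F(u)+\lambda(u-c),z-u\rangle\ge0,\qquad\forall z\in\mathcal Z .$$
Define
$$\begin{aligned}
P(z)&:=\langle H(u),z-u\rangle+f(z)-f(u)+\frac\lambda2\big(\|z-c\|^2-\|u-c\|^2\big),\\
\Psi(z)&:=D_f(z,u)+\frac\lambda2\|z-u\|^2 .
\end{aligned}$$
Since $P(z)-\Psi(z)=\langle F(u)+\lambda(u-c),z-u\rangle$, we have
$$P(z)\ge\Psi(z)\ge\frac\lambda2\|z-u\|^2,\qquad\forall z\in\mathcal Z.\tag{6}$$

**Lemma 2.4.** If $\lambda\ge\max\{10^4\beta,100M\}$, $\eta=4/\lambda$ and $p^0=w$, then $\mathbb EP(\bar z)\le\frac12\Psi(w)$.

*Proof.* See Appendix A.3. ∎

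For the outer iteration, write $u_k,P_k,\Psi_k$ for the objects $u,P,\Psi$ at step $k$. As in [9], accuracy is measured by
$$Q(x';x):=\langle H(x),x'-x\rangle+g(x')-g(x),\qquad\mathrm{Gap}(x'):=\sup_{x\in\mathcal Z}Q(x';x).$$

**Lemma 2.5.** Take the parameters (4), and let the points $y_k\in\mathcal Z$ in (3) be chosen in any way. Then for all $x\in\mathcal Z$,
$$Q(x_K;x)+\mu_h\|x_K-x\|^2\le\frac{2\gamma}{K^2}\|x-x_0\|^2+\frac2{K(K+1)}\sum_{k=1}^Kk\,e_k,$$
where $e_k:=9nK\,P_k(y_k)-\frac{\lambda_k}2\|y_k-y_{k-1}\|^2$.

*Proof.* See Appendix A.4. ∎

**Theorem 2.6.** With the parameters (4) and $J=\lceil\log_2(72n^2K)\rceil$, scheme (3) makes $2KJ$ passes and satisfies
$$\mathbb E\sup_{x\in\mathcal Z}\Big\{Q(x_K;x)+\mu_h\|x_K-x\|^2-\Big(\frac{4\cdot10^4L}{K^2}+\frac{200M}K\Big)\|x-x_0\|^2\Big\}\le0 .$$

*Proof.* We have $\lambda_k\ge\gamma/k\ge\max\{10^4\alpha_kL,100M\}$. Applying Lemma 2.4 and (6) $J$ times, and then (5), gives
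$$\mathbb EP_k(y_k)\le2^{-J}\,\mathbb E\Psi_k(y_{k-1})\le2^{-J}n\lambda_k\,\mathbb E\|y_{k-1}-u_k\|^2.\tag{7}$$
By (6),
$$\lambda_k\|y_{k-1}-u_k\|^2\le2\lambda_k\|y_k-y_{k-1}\|^2+4P_k(y_k).$$
Since $4n2^{-J}\le\frac12$, it follows that
$$\mathbb EP_k(y_k)\le4n2^{-J}\lambda_k\,\mathbb E\|y_k-y_{k-1}\|^2\le\frac{\lambda_k}{18nK}\,\mathbb E\|y_k-y_{k-1}\|^2 .$$
Thus $\mathbb Ee_k\le0$. The $e_k$ do not depend on $x$, so Lemma 2.5 gives the claim. ∎

**Corollary 2.7.** Suppose $\mathcal Z$ has diameter at most $R$, and take $K=\lceil400MR^2/\epsilon+300R\sqrt{L/\epsilon}\rceil$. Then $\mathbb E\,\mathrm{Gap}(x_K)\le\epsilon$, and the gradient complexity is
$$O\Big(\Big(n+\frac{\sqrt nL_hR^2}\epsilon+R\sqrt{\frac{nL_g}\epsilon}\Big)\log(2nK)\Big).$$

*Proof.* For this $K$ we have $2\gamma R^2/K^2\le\frac49\epsilon+\frac12\epsilon$. The cost is $O(nKJ)$. ∎

**Remark.** In [9] only the sum $H$ has to be monotone, whereas Lemma 2.3 uses the monotonicity of each $H_i$. This stronger condition holds for sums of convex-concave functions. It therefore covers the finite-sum constrained problems of [9, Section 4], including Neyman–Pearson classification, on a compact primal-dual set.

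### 2.2 Reusing a few permutations

Shuffling a large data set can cost more than reading it. We therefore draw $\pi_1,\dots,\pi_J$ once and use $\pi_j$ in the $j$th epoch of every outer iteration. Let $\hat y_k$ be the result of these epochs, and replace the second line of (3) by
$$y_k=\mathrm{Proj}_{\mathcal Z}(\hat y_k+\sigma\xi_k),\tag{8}$$
where the $\xi_k$ are independent standard Gaussian vectors. The noise masks the dependence of $\hat y_k$ on the permutations. This is the sample reuse technique of Jin, Karmarkar, Sidford and Wang [11].

**Theorem 2.8.** In the setting of Corollary 2.7, let $G=\sup_{\mathcal Z}\|H\|+\sup_{\mathcal Z}\|\nabla g\|$. There are $\sigma>0$ and
$$J=O\big(\log(2ndK(1+GR/\epsilon))\big)$$
for which the scheme with (8) satisfies $\mathbb E\,\mathrm{Gap}(x_K)\le3\epsilon$. It makes $2KJ$ passes and uses only $J$ permutations.

*Proof.* See Appendix A.5. ∎

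## 3 Reshuffled Schemes for Strongly Monotone HVI and Finite-Sum Optimization

### 3.1 The strongly monotone case

Restarting (3) gives a linear rate, and $\mathcal Z$ need not be bounded.

**Corollary 3.1.** Let $\mu=\mu_h+\mu_g>0$ and $K=\lceil1600M/\mu+600\sqrt{L/\mu}\rceil$. Restarted every $K$ iterations, scheme (3) finds $x$ with $\mathbb E\|x-x^*\|^2\le\epsilon\|x_0-x^*\|^2$, for $\epsilon\le\frac12$, with gradient complexity
$$O\Big(\Big(n+\frac{\sqrt nL_h}\mu+\sqrt{\frac{nL_g}\mu}\Big)\log(2nK)\log\frac1\epsilon\Big).$$

*Proof.* By (1), $x^*$ minimizes the $\mu_g$-strongly convex function $Q(\cdot\,;x^*)$ on $\mathcal Z$. Hence $Q(x_K;x^*)\ge\frac{\mu_g}2\|x_K-x^*\|^2$. Theorem 2.6 with $x=x^*$ yields
$$\mathbb E\|x_K-x^*\|^2\le\Big(\frac{8\cdot10^4L}{\mu K^2}+\frac{400M}{\mu K}\Big)\|x_0-x^*\|^2\le\frac12\|x_0-x^*\|^2 .\qquad∎$$

### 3.2 Finite-sum optimization

When $H=0$, one epoch per outer iteration suffices. The following scheme is a reshuffled form of the negative momentum methods in [2, 27]. Given $x_0\in\mathcal Z$ and $y_0\in\mathbb R^d$, let $\alpha_k=2/(k+3)$ and define $f_i$ as in (3). At step $k$:
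$$\left\{\begin{aligned}
&\text{run one epoch with } w=x_{k-1},\ p^0=y_{k-1},\ \lambda=0,\ \eta=1/(36\alpha_kL),\\
&y_k=p^n,\qquad x_k=(1-\alpha_k)x_{k-1}+\alpha_k\bar z .
\end{aligned}\right.\tag{9}$$

**Theorem 3.2.** Let $H=0$, and let $x^*$ minimize $g$ on $\mathcal Z$. After $2K$ passes, scheme (9) satisfies
$$\mathbb Eg(x_K)-g(x^*)\le\frac{8\big(g(x_0)-g(x^*)\big)+72L\|y_0-x^*\|^2}{(K+3)^2}.$$

*Proof.* See Appendix A.6. ∎

**Corollary 3.3.** Let $H=0$. From a point of $\mathcal Z$ within distance $R$ of $x^*$, reshuffling reaches expected objective error $\epsilon$ with gradient complexity
$$O\big(n\log(2n)+R\sqrt{nL_g/\epsilon}\big).$$
If $\mu_g>0$, it reduces the expected objective error by a factor $\epsilon\le\frac12$ with gradient complexity
$$O\big((n+\sqrt{nL_g/\mu_g})\log(1/\epsilon)\big).$$

*Proof.* Theorem 2.6 with $K=1$ produces a point of expected error $O(LR^2)$ in $O(\log(2n))$ passes. Use it as $x_0$ in (9), and use the original point as $y_0$. Theorem 3.2 then gives the first bound.

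For the second, take $y_0=x_0$ and use $\|x_0-x^*\|^2\le2(g(x_0)-g(x^*))/\mu_g$. The error halves once $K\ge1+17\sqrt{L/\mu_g}$, and we restart. ∎

## 4 A Lower Bound in Low Dimension

We now allow arbitrary randomized algorithms with any access order. A query specifies an index $i$ and a point of $\mathbb R^d$. It returns the value, the gradient and any proximal mapping of $g_i$ at that point. Let $H=0$, and let $\mathcal Z$ be the ball of radius $R$ about the origin.

**Theorem 4.1.** Let $n\ge2$ and $k\ge16$ be integers, and let $d\ge k+32k^2\log(8nk^2)$. Consider a randomized algorithm that makes fewer than $nk/12$ queries and returns $\hat x\in\mathcal Z$. There are convex $g_1,\dots,g_n$ with $L$-Lipschitz gradients for which
$$\mathbb Eg(\hat x)-\min_{\mathcal Z}g\ge\frac{LR^2}{64k^2}.$$

*Proof.* See Appendix A.7. ∎

Each hard component is a squared distance to a convex set. A chain of $k$ halfspaces is distributed at random among the sets, so finding the next halfspace takes order $n$ queries. All the sets also lie in a common convex body. This body is thin in generic directions, which prevents a query from detecting later halfspaces, yet it contains the solution.

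**Corollary 4.2.** Let $n\ge2$, and suppose
$$k_*:=\min\big\{R\sqrt{L/\epsilon},\ \sqrt{d/\log(nd)}\big\}\ge192.$$
Every algorithm with expected error at most $\epsilon$ on all such instances needs, in the worst case,
$$\Omega(nk_*)=\Omega\Big(\min\Big\{R\sqrt{nL_g/\epsilon},\ n\sqrt{d/\log(nd)}\Big\}\Big)$$
queries.

*Proof.* Take $k=\lfloor k_*/12\rfloor\ge16$. Then $LR^2/(64k^2)>\epsilon$ and $8nk^2\le nd$. Hence $k+32k^2\log(8nk^2)\le d/12+2d/9\le d$, and Theorem 4.1 applies. ∎

**Remark.** Write $T=R\sqrt{L/\epsilon}$. The first bound of Corollary 3.3 is optimal up to a constant whenever $T\ge\max\{192,\log n\}$ and $d/\log(nd)\ge T^2$. This allows $n$ to be far larger than $d$.

Taking $\epsilon=LR^2/d$ and $n$ a large power of $d$ also rules out every bound of the form $(nd^{1/2-\delta}+\mathrm{poly}(d))\,\mathrm{polylog}(ndLR^2/\epsilon)$ with $\delta>0$.

## 5 Conclusions

Random reshuffling preserves the $\sqrt n$ saving of accelerated variance reduction for finite-sum HVI with monotone and convex components. For minimization it attains the optimal leading term, and that term remains optimal when $n\gg d$.

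The HVI bounds carry one extra logarithm and require each $H_i$ to be monotone. Theorem 2.8 does not cover a single permutation. Our lower bound concerns $g$ only, and we give no algorithm matching its $n\sqrt d$ branch.

## Appendix A: Proofs of the Technical Results

### A.1 Proof of Lemma 2.2

The objective defining $z^t$ is $1/\eta$-strongly convex, so
$$\frac1n\big(\phi(z^t)-\phi(u)\big)\le\frac{\|p^{t-1}-u\|^2-\|z^t-u\|^2}{2\eta}.$$
The definition of $p^t$ gives
$$\langle v^t,z^t-u\rangle=\frac{\|z^t-u\|^2-\|p^t-u\|^2}{2\eta}+\frac\eta2\|v^t\|^2 .$$
Add the two relations and sum over $t$. ∎

### A.2 Proof of Lemma 2.3

Let $\Pi$ be the proximal mapping $p^{t-1}\mapsto z^t$, which is nonexpansive. Put $V_i(z)=F_i(z)-F_i(w)$ and $T_i(z)=\Pi(z-\eta V_i(z))$. Then $z^1$ is deterministic and $z^{t+1}=T_{\pi(t)}(z^t)$.

For $z,z'\in\mathcal Z$, write $a=H_i(z)-H_i(z')$ and $b=\nabla f_i(z)-\nabla f_i(z')$. Monotonicity gives $\langle a,z-z'\rangle\ge0$, and (5) gives $\langle b,z-z'\rangle\ge\|b\|^2/\beta$. Therefore
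$$\begin{aligned}
\|T_i(z)-T_i(z')\|^2&\le\|z-z'\|^2-\frac{2\eta}\beta\|b\|^2+2\eta^2\|b\|^2+2\eta^2\|a\|^2\\
&\le(1+2\eta^2\ell_i^2)\|z-z'\|^2 .
\end{aligned}$$
A composition of maps with distinct indices thus multiplies squared distances by at most $e^{2\eta^2M^2}\le2$.

(a) Fix $t$. Draw $s$ uniformly from $\{1,\dots,n\}$, independently of $\pi$. Let $\pi'$ be $\pi$ with the entries at positions $s$ and $t$ exchanged, and let $\tilde z^t$ be the $t$th iterate under $\pi'$.

For each value of $s$, the permutation $\pi'$ is uniform. Hence $\pi'$ is independent of $s$, and $\tilde z^t$ has the law of $z^t$. Given $\pi'$, the index $\pi(t)=\pi'(s)$ is uniform. It is therefore independent of $\tilde z^t$.

If $s\ge t$, then $\tilde z^t=z^t$. If $s<t$, the two runs agree up to $z^s$, apply different maps once, and then apply the same maps. So
$$\|\tilde z^t-z^t\|^2\le2\eta^2\|V_{\pi(s)}(z^s)-V_{\pi(t)}(z^s)\|^2 .$$
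Given $\pi(1),\dots,\pi(s-1)$, the indices $\pi(s)$ and $\pi(t)$ have the same law. For fixed $s$, the right side thus has expectation at most $8\eta^2\mathbb E\|v^s\|^2$. Averaging over $s$ proves (a).

(b) By (a), $\mathbb E\,q_{\pi(t)}(\tilde z^t)=\frac1n\sum_i\mathbb E\,q_i(z^t)$. Smoothness, Young's inequality and $\beta\le1/\eta$ give
$$q_{\pi(t)}(\tilde z^t)\le q_{\pi(t)}(z^t)+\frac\eta2\|\nabla q_{\pi(t)}(z^t)\|^2+\frac1\eta\|\tilde z^t-z^t\|^2 .$$
Take expectations, sum over $t$, and apply (a). ∎

### A.3 Proof of Lemma 2.4

The hypotheses give
$$\eta\beta\le4\cdot10^{-4},\qquad \eta M\le0.04,\qquad \eta M^2/\lambda\le4\cdot10^{-4},$$
so Lemma 2.3 applies. Put $r_i=F_i(u)-F_i(w)$. With $i=\pi(t)$, decompose
$$v^t=a^t+b^t+r_i,\qquad a^t=H_i(z^t)-H_i(u),\qquad b^t=\nabla f_i(z^t)-\nabla f_i(u).$$
Define
$$X=\sum_t\mathbb E\|b^t\|^2,\quad Y=\sum_i\|r_i\|^2,\quad U=\frac1n\sum_t\mathbb E\|z^t-u\|^2,\quad\bar P=\frac1n\sum_t\mathbb EP(z^t).$$

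We first bound $S$. By Lemma 2.3(a) and $\ell_i\le M$,
$$\begin{aligned}
\sum_t\mathbb E\|a^t\|^2&\le\sum_t\mathbb E\big[2\ell_{\pi(t)}^2\|\tilde z^t-u\|^2+2M^2\|\tilde z^t-z^t\|^2\big]\\
&\le2M^2U+16\eta^2M^2S .
\end{aligned}$$
Hence $S\le3(X+Y)+6M^2U+48\eta^2M^2S$. Since $48\eta^2M^2\le\frac12$,
$$S\le6(X+Y)+12M^2U.\tag{10}$$

Next let $q_i(z)=D_{f_i}(z,u)+\langle r_i,z-u\rangle$. Direct expansion gives
$$\sum_iq_i(z)+\phi(z)-\phi(u)=P(z),\qquad\nabla q_{\pi(t)}(z^t)=b^t+r_{\pi(t)}.$$
We have $\langle a^t,z^t-u\rangle\ge0$ and $\langle b^t,z^t-u\rangle=D_{f_i}(z^t,u)+D_{f_i}(u,z^t)$. By (5),
$$\langle v^t,z^t-u\rangle\ge q_{\pi(t)}(z^t)+\frac1{2\beta}\|b^t\|^2 .$$
Insert this in Lemma 2.2, and apply Lemma 2.3(b) and then (10):
$$\begin{aligned}
\bar P+\frac X{2\beta}&\le\frac{\|w-u\|^2}{2\eta}+\eta(X+Y)+\frac{17}2\eta S\\
&\le\frac14\Psi(w)+52\eta(X+Y)+102\eta M^2U .
\end{aligned}$$

The terms in $X$ can be dropped because $52\eta\le1/(2\beta)$. By (5),
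$$\eta Y\le2\eta M^2\|w-u\|^2+4\eta\beta D_f(w,u)\le0.0016\,\Psi(w).$$
By (6), $U\le2\bar P/\lambda$. Together these give $\bar P\le0.34\,\Psi(w)+0.09\,\bar P$, so $\bar P\le\frac12\Psi(w)$. Finally, $\mathbb EP(\bar z)\le\bar P$ by convexity. ∎

### A.4 Proof of Lemma 2.5

Fix $k$ and $x\in\mathcal Z$. Write $\lambda=\lambda_k$ and $\delta=\|y_k-u_k\|$. By definition,
$$P_k(y_k)-P_k(x)=\langle H(u_k),y_k-x\rangle+f(y_k)-f(x)+\frac\lambda2\big(\|y_k-y_{k-1}\|^2-\|x-y_{k-1}\|^2\big).$$
By (6),
$$P_k(x)\ge\frac\lambda2\|x-y_k\|^2-\lambda\delta\|x-y_k\| .$$
The mapping $H$ has Lipschitz constant at most $\sqrt nM\le\sqrt n\lambda$, so
$$\langle H(u_k),y_k-x\rangle\ge\langle H(x),y_k-x\rangle+\mu_h\|y_k-x\|^2-\sqrt n\lambda\delta\|x-y_k\| .$$
By Young's inequality and (6), the two terms containing $\delta$ total at most
$$2\sqrt n\lambda\delta\|x-y_k\|\le\frac\lambda{4K}\|x-y_k\|^2+8nK\,P_k(y_k).$$
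Consequently,
$$\begin{aligned}
&\langle H(x),y_k-x\rangle+\mu_h\|y_k-x\|^2+f(y_k)-f(x)\\
&\qquad\le\frac\lambda2\|x-y_{k-1}\|^2-\Big(1-\frac1{2K}\Big)\frac\lambda2\|x-y_k\|^2+e_k.
\end{aligned}\tag{11}$$

Let $E_k=Q(x_k;x)+\mu_h\|x_k-x\|^2$. We have $\alpha_kf(y_k)=g(x_k)$ and $\alpha_kf(x)\le(1-\alpha_k)g(x_{k-1})+\alpha_kg(x)$. With the convexity of the squared norm, this shows that $E_k-(1-\alpha_k)E_{k-1}$ is at most $\alpha_k$ times the left side of (11). Multiply by $k(k+1)/2$ and write $\gamma_k=k\lambda_k=(2-k/K)\gamma$:
$$\frac{k(k+1)}2E_k-\frac{(k-1)k}2E_{k-1}\le\frac{\gamma_k}2\|x-y_{k-1}\|^2-\Big(1-\frac1{2K}\Big)\frac{\gamma_k}2\|x-y_k\|^2+ke_k .$$
Since $\gamma_k\le2\gamma$, we have $\gamma_{k+1}=\gamma_k-\gamma/K\le(1-\frac1{2K})\gamma_k$. Summing over $k$ gives
$$\frac{K(K+1)}2E_K\le\gamma\|x-x_0\|^2+\sum_kke_k,$$
which implies the lemma. ∎

### A.5 Proof of Theorem 2.8

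Consider an ideal scheme that uses the exact solution $u_k$ in place of $\hat y_k$ in (8). Its trajectory is independent of the permutations. The function $P_k$ vanishes at $u_k$ and is $(G+2\gamma R)$-Lipschitz on $\mathcal Z$. Hence, in the ideal scheme,
$$\mathbb EP_k(y_k)\le(G+2\gamma R)\sigma\sqrt d .$$
Choose $\sigma=\epsilon/\big(9nK(G+2\gamma R)\sqrt d\big)$. Then $\mathbb Ee_k\le\epsilon$, and by Lemma 2.5 the ideal scheme has expected gap at most $2\epsilon$.

From now on, let $\hat y_k$ be the result of the $J$ epochs applied to the *ideal* state $(x_{k-1},y_{k-1})$. This state is independent of $\pi_1,\dots,\pi_J$. Thus (7) holds for $\hat y_k$, and (6) gives
$$\mathbb E\|\hat y_k-u_k\|^2\le2n2^{-J}R^2 .$$

Condition on the permutations, and suppose the real and ideal schemes have the same state before step $k$. By Pinsker's inequality [21], the laws $N(\hat y_k,\sigma^2I)$ and $N(u_k,\sigma^2I)$ are within total variation distance $\|\hat y_k-u_k\|/(2\sigma)$. Couple the two schemes maximally at each step. They ever differ with probability at most
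$$\sum_{k=1}^K\frac{\mathbb E\|\hat y_k-u_k\|}{2\sigma}\le\frac{KR\sqrt{n2^{-J}}}\sigma .$$

The gap always lies in $[0,GR]$. Let $J\ge1$ be the least integer with $2^J\ge n(KGR^2/(\sigma\epsilon))^2$. Then the expected gaps of the two schemes differ by at most $\epsilon$. Since $2\gamma R^2\le\epsilon K^2$, we have $R/\sigma\le9nK\sqrt d\,(GR/\epsilon+K^2)$, which gives the stated order of $J$. ∎

### A.6 Proof of Theorem 3.2

Fix $k$ and condition on the past. Write $\alpha=\alpha_k\le\frac12$, $w=x_{k-1}$ and $\beta=\alpha L$. Define
$$\tilde g_i=D_{g_i}(\cdot,w),\qquad q_i(z)=\alpha^{-1}\tilde g_i\big((1-\alpha)w+\alpha z\big),\qquad s^t=(1-\alpha)w+\alpha z^t .$$
With $i=\pi(t)$, we have $v^t=\nabla\tilde g_i(s^t)=\nabla q_i(z^t)$. Both $\tilde g_i$ and its gradient vanish at $w$. Thus (5) and convexity give
$$\langle v^t,s^t-w\rangle\ge\tilde g_i(s^t)+\frac{\|v^t\|^2}{2L},\qquad\langle v^t,s^t-x^*\rangle\ge\tilde g_i(s^t)-\tilde g_i(x^*).$$
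Since $z^t-x^*=\frac{1-\alpha}\alpha(s^t-w)+(s^t-x^*)$, we obtain
$$\langle v^t,z^t-x^*\rangle\ge q_{\pi(t)}(z^t)-\tilde g_{\pi(t)}(x^*)+\frac{\|v^t\|^2}{4\beta}.$$

Insert this in Lemma 2.2 and apply Lemma 2.3(b). The error terms total $9\eta S=S/(4\beta)$ and cancel against the last term above. Moreover,
$$\phi(z^t)-\phi(x^*)+\sum_i\big(q_i(z^t)-\tilde g_i(x^*)\big)=\frac{g(s^t)-g(w)}\alpha+g(w)-g(x^*),$$
and $x_k$ is the average of the points $s^t$. With $\Delta_k=\mathbb Eg(x_k)-g(x^*)$, it follows that
$$\frac{\Delta_k}{\alpha_k^2}\le\frac{1-\alpha_k}{\alpha_k^2}\Delta_{k-1}+18L\,\mathbb E\big[\|y_{k-1}-x^*\|^2-\|y_k-x^*\|^2\big].$$
The coefficient $(1-\alpha_k)/\alpha_k^2=(k+1)(k+3)/4$ equals $2$ for $k=1$ and is at most $1/\alpha_{k-1}^2$ for $k\ge2$. Summing over $k$ proves the theorem. ∎

### A.7 Proof of Theorem 4.1

By rescaling we may assume $R=\sqrt k$. We construct a random instance on which every deterministic algorithm has expected error at least $L/(64k)$. Averaging over the random bits of the algorithm then proves the theorem. Let $N<nk/12$ be the number of queries.

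**The instance.** Let $b_1,\dots,b_k$ be a uniformly random orthonormal system in $\mathbb R^d$. Independently, let $o_1,\dots,o_k$ be independent uniform indices in $\{1,\dots,n\}$. Put $s_0=0$ and $s_j=b_1+\dots+b_j$. Define the halfspaces
$$A_1=\{x:\langle b_1,x\rangle\ge1\},\qquad A_j=\Big\{x:\langle b_{j-1}-b_j,x\rangle\le\frac1{8k}\Big\}\quad(2\le j\le k).$$
For $0\le t\le k$, define
$$W_t=\mathrm{conv}\Big(\big\{x:\|x\|\le\tfrac14\big\}\cup\big\{\tfrac kj\,s_j:1\le j\le t\big\}\Big),\qquad C_i^t=W_t\cap\bigcap_{j\le t:\ o_j=i}A_j .$$
The point $s_t$ belongs to every $C_i^t$, and it is interior to $W_t$ when $t<k$. Set
$$g_i(x)=\frac L2\,\mathrm{dist}(x,C_i^k)^2 .$$
These functions are convex with $L$-Lipschitz gradients. Also $s_k\in\mathcal Z$ and $g(s_k)=0$. The value, gradient and proximal mappings of $g_i$ at $x$ are determined by the projection of $x$ onto $C_i^k$. We may therefore assume that the oracle returns this projection.

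**A simulated oracle.** Keep a counter $t$, initially $0$. On a query $(i,x)$, increase $t$ as long as $t<k$ and $o_{t+1}=i$. Then return the projection $p$ of $x$ onto $C_i^t$. We analyze the run of the algorithm against this oracle.

**Step 1: with probability at least $3/4$, the final counter is less than $k$.** For this step only, continue the run indefinitely with cyclically chosen indices. Let $m=\lfloor n/2\rfloor\ge n/3$.

When the counter reaches $j-1$, the index $o_j$ is uniform and independent of the past. Until the counter advances again, the run uses $o_j$ only through failed equality tests. Call $j$ *slow* if $o_j$ is matched neither by the current query, if there is one, nor by the next $m-1$ queries. Conditionally on the past, this has probability at least $1-m/n\ge\frac12$.

The number of slow indices therefore dominates a binomial variable with parameters $k$ and $\frac12$. By Hoeffding's inequality it is at least $k/4$ with probability at least $1-e^{-k/8}\ge\frac34$. Each slow index consumes at least $m$ new queries. On this event, reaching $t=k$ takes at least $nk/12>N$ queries.

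**Step 2: unrevealed vectors are nearly orthogonal to the run.** Consider a query answered with counter $t<k$. The polyhedron in the definition of $C_i^t$ meets the interior of $W_t$. The normal cone of $C_i^t$ is therefore the sum of the two normal cones [22, Theorem 23.8]. Thus
$$x-p=y+y',$$
where $y$ is normal to $W_t$ at $p$ and $y'$ is normal to the polyhedron at $p$. Choose the decomposition with $\|y\|$ smallest.

Write $a^\perp$ for the component of a vector $a$ orthogonal to $b_1,\dots,b_t$. Let $\mathcal E$ be the event that
$$|\langle b_j,a\rangle|\le\frac{\|a^\perp\|}{4k}\qquad\text{for all }j>t\tag{12}$$
holds for $a=p$ and $a=y$ at every such query, and for $a=\hat x$ with the final counter.

Fix $o_1,\dots,o_k$. The event that a given query is answered with counter $t$ is determined by $b_1,\dots,b_t$. On that event, so are $p$ and $y$. The same is true of the output and the final counter. Given $b_1,\dots,b_t$, each later $b_j$ is uniform on the unit sphere of a space of dimension $d-t$.

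A uniform unit vector $b\in\mathbb R^r$ satisfies $\Pr(|\langle b,a\rangle|>\theta\|a\|)\le2e^{-r\theta^2/2}$ for fixed $a$ [3, Lemma 2.2]. There are at most $(2N+1)k\le nk^2$ inequalities in $\mathcal E$. Hence
$$\Pr(\mathcal E^c)\le2nk^2e^{-(d-k)/(32k^2)}\le\frac14 .$$

**Step 3: on $\mathcal E$, the simulated answers are the true ones.** This is immediate when $t=k$, so let $t<k$.

First we show that $p\in C_i^k$. We have $p\in W_t\subseteq W_k$, and $p$ lies in the halfspaces of component $i$ with index at most $t$. The halfspace $A_{t+1}$ is not assigned to $i$. Since $p\in W_t$, we have $\|p^\perp\|\le\frac14$. Then (12) gives $\langle b_{j-1}-b_j,p\rangle\le\frac1{8k}$ for all $j\ge t+2$, as required.

Next we show that $y$ is normal to $W_k$ at $p$. Let $h=\langle y,p\rangle=\max_{z\in W_t}\langle y,z\rangle$. Then $\frac14\|y\|\le h$ and $\langle y,s_t\rangle\le\frac tkh$. For $j>t$, (12) gives
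$$\langle y,s_j\rangle\le\frac tkh+\frac{j-t}{4k}\|y\|\le\frac jkh .$$
So $\langle y,\frac kjs_j\rangle\le h$ for every additional point in the definition of $W_k$.

It follows that $y+y'$ is normal to $C_i^k$ at $p$, so $p$ is the true projection. By induction over the queries, the true and simulated runs coincide on $\mathcal E$.

**Step 4: the error.** With probability at least $\frac12$, the event $\mathcal E$ holds and the final counter is less than $k$. Then (12) gives $\langle b_k,\hat x\rangle\le\sqrt k/(4k)\le\frac14$.

Let $\nu_j\ge0$ be the amount by which $\hat x$ violates the inequality defining $A_j$. Telescoping gives
$$\sum_j\nu_j\ge1-\langle b_k,\hat x\rangle-\frac18\ge\frac12,\qquad\text{hence}\qquad\sum_j\nu_j^2\ge\frac1{4k}.$$
Let $p_i$ be the projection of $\hat x$ onto $C_i^k$, and put $b_0=0$. By orthonormality,
$$\sum_{j:\,o_j=i}\nu_j^2\le\sum_{j=1}^k\langle b_{j-1}-b_j,\hat x-p_i\rangle^2\le4\|\hat x-p_i\|^2 .$$
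Summing over $i$ yields $g(\hat x)\ge\frac L8\sum_j\nu_j^2\ge\frac L{32k}$. Since $g\ge0$ and $\min_{\mathcal Z}g=0$, the expected error is at least
$$\frac L{64k}=\frac{LR^2}{64k^2}.\qquad∎$$
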